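\documentclass[a4paper, reqno, 11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\ddt}{\frac{\de}{\de t}}
\newcommand{\cone}{\mathcal{C}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\begin{document}

\title[Magnetic relaxation via a cone argument]
{Magnetic relaxation for the MHD equations via a cone argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciampa and Luc\`a showed that every small, regular steady Euler flow $B$ on the
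three-dimensional torus is the limit of an infinite dimensional family of solutions of the
viscous non-resistive MHD equations. The convergence is exponential and the magnetic lines
keep their topology in the limit. We give a short proof of this theorem. Two energy
inequalities and Brouwer's fixed point theorem show that each Galerkin approximation has an
orbit, with prescribed initial velocity, trapped in the cone
$\|b-B\|_{H^\ell}\le\kappa\|u\|_{H^\ell}$. Trapped orbits decay exponentially, and the
solution is obtained by compactness. No normal form, iteration scheme or estimate of
differences is needed. The proof also saves one derivative on $B$ and parametrizes the family
by the initial velocity.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main result}

On the torus $\T^3=\R^3/2\pi\Z^3$, the velocity $u$ and the magnetic field $b$ of a viscous,
perfectly conducting, incompressible fluid evolve according to
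\begin{equation}\label{eq:mhd}\tag{MHD}
\begin{cases}
\partial_t u+\p(u\cdot\nabla)u-\Delta u=\p(b\cdot\nabla)b,\\
\partial_t b+(u\cdot\nabla)b=(b\cdot\nabla)u,\\
\dive u=\dive b=0,
\end{cases}
\end{equation}
where $\p$ is the Leray projector. The pair $(0,B)$ is an equilibrium exactly when $B$ is a
steady Euler flow, that is,
\begin{equation}\label{eq:mhs}\tag{MHS}
\p(B\cdot\nabla)B=0,\qquad \dive B=0 .
\end{equation}
This note is about solutions that converge to a given equilibrium.

\subsection{Well-posedness}
Local existence for \eqref{eq:mhd} is known at nearly optimal Sobolev regularity
\cite{FMRR1,FMRR2}. Since $b$ does not diffuse, small data are not known to produce global
regular solutions in general. Global results are available near special backgrounds, for
instance near a non-zero constant field in $\R^3$ \cite{AZ}. We shall not use any of this
theory.

\subsection{Magnetic relaxation}
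Let $\Psi_{t_1,t}$ be the flow of the velocity:
\begin{equation}\label{eq:flow}
\partial_t\Psi_{t_1,t}(x)=u(t,\Psi_{t_1,t}(x)),\qquad \Psi_{t_1,t_1}(x)=x .
\end{equation}
It carries the integral curves of $b(t_1)$ onto those of $b(t)$, while viscosity drains the
energy. This led Moffatt \cite{Moffatt} to propose the limit $t\to\infty$ as a source of
steady Euler flows with prescribed topology. Whether the limit exists for general data is
open. We refer to \cite{BFV,CP,MN} for results on related models and to \cite{EP} for
topological obstructions.

Ciampa and Luc\`a \cite{CL} prescribed the limit instead of the initial field. They proved
that any small regular solution of \eqref{eq:mhs} is reached, with no loss of topology, from
an infinite dimensional set of data. Their proof, the only one we know of, follows the
Lyapunov--Perron method. To avoid a loss of derivatives, it conjugates the linearized operator
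to a diagonal one up to terms of order zero, and then runs an implicit iteration in mixed
Eulerian and Lagrangian variables. The Lyapunov--Perron method was applied earlier to the
Euler equations by Lin and Zeng \cite{LZ}, and to a broad class of quasilinear equations by
Shatah and Zeng \cite{SZ}. The general theory in \cite{SZ} starts from a splitting that is
invariant under the linearized flow. The splitting into velocity and magnetic field, which is
the only one used below, is not invariant when $B\ne0$.

\subsection{Main results}
Our purpose is to give an elementary proof of the following statement.

\begin{thm}\label{thm:main}
Let $\ell>7/2$ and $\theta\in(0,1)$. There are $\e_1\in(0,1)$ and $C>0$, depending only on
$\ell$ and $\theta$, with the following property. Suppose that $0<\e<\e_1$ and that $B$ solves
\eqref{eq:mhs} with $\|B\|_{H^{\ell+1}}\le\e$. To every zero-average divergence-free field $y$
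with $\|y\|_{H^\ell}<\e$ one can associate a zero-average divergence-free field $\phi(y)$ with
$\|\phi(y)\|_{H^\ell}\le\e$ in such a way that:
\begin{enumerate}[\rm(i)]
\item \eqref{eq:mhd} has a global classical solution $(u,b)$ with initial datum
$\Lambda(y):=(y,B+\phi(y))$, and for all $t\ge0$
\begin{equation}\label{eq:decay}
\|u(t)\|_{H^\ell}\le e^{-\theta t}\|y\|_{H^\ell},\qquad
\|b(t)-B\|_{H^\ell}\le C\e\, e^{-\theta t}\|y\|_{H^\ell};
\end{equation}
\item for each $t_1\ge0$, the flow $\Psi_{t_1,t}$ converges in $C^1$, as $t\to\infty$, to a
volume preserving $C^1$ diffeomorphism $\Psi_{t_1,\infty}$ of $\T^3$, and
\begin{equation}\label{eq:push}
B\circ\Psi_{t_1,\infty}=(\nabla\Psi_{t_1,\infty})\,b(t_1);
\end{equation}
\item the map $\Lambda$ is injective and $\Lambda(0)=(0,B)$.
\end{enumerate}
\end{thm}

\begin{rem}
The main theorem of Ciampa and Luc\`a \cite[Theorem 1.1]{CL} follows by taking an integer
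$\ell\ge4$, $\theta=1/4$ and, in their notation, $\phi_1(y)=y$ and $\phi_2(y)=\phi(y)$. They
assume $\|B\|_{H^{\ell+2}}\le\e$ and $\|y\|_{H^\ell}\le\e/3$, and their bound on $u$ has an
extra factor $1+C\e$.
\end{rem}

The next result plays no role in the proof of Theorem \ref{thm:main}. We include it because
it identifies the solutions that we construct.

\begin{thm}\label{thm:unique}
Let $\ell$, $\theta$, $\e$ and $B$ be as in Theorem \ref{thm:main}, with $\e$ below a possibly
smaller threshold $\e_2(\ell,\theta)>0$. Let $(u,b)$ and $(u',b')$ be global classical
solutions of \eqref{eq:mhd}, both in the class
\begin{equation}\label{eq:class}
\|u(t)\|_{H^\ell}\le\e e^{-\theta t},\qquad \|b(t)-B\|_{H^\ell}\le\e e^{-\theta t}
\qquad(t\ge0).
\end{equation}
Then, for all $t\ge0$ and some $C=C(\ell,\theta)$,
\[
\|(u-u')(t)\|_{L^2}\le e^{-\theta t}\|(u-u')(0)\|_{L^2},\qquad
\|(b-b')(t)\|_{L^2}\le C\e\|(u-u')(t)\|_{L^2}.
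\]
\end{thm}

For small $\e$, both our solutions and those of \cite{CL} (with $\theta=1/4$) satisfy
\eqref{eq:class}. Hence $\phi(y)$ is uniquely determined by $y$, it is Lipschitz in $L^2$ as
in \cite[Theorem 1.3]{CL}, and the solutions of \cite{CL} belong to the family of
Theorem \ref{thm:main}.

\subsection{Strategy of the proof}
Put $h=b-B$. In the equations for $(u,h)$, each unknown is forced by a derivative of the
other. This is what obstructs a direct iteration in \cite{CL}, but it is harmless in an energy
estimate, where the derivative can be placed on $u$. For $\|h\|_{H^\ell}\le\|u\|_{H^\ell}\le\e$
one finds, with a constant $A=A(\ell)$,
\[
\frac12\ddt\|u\|_{H^\ell}^2\le-(1-A\e)\|\nabla u\|_{H^\ell}^2,\qquad
\frac12\ddt\|h\|_{H^\ell}^2\ge-A\e\|h\|_{H^\ell}\|\nabla u\|_{H^\ell}.
\]
We \emph{subtract} a small multiple of the first inequality from the second, and look at
\[
Q=\|h\|_{H^\ell}^2-\kappa^2\|u\|_{H^\ell}^2 .
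\]
In the cone $Q\le0$, viscosity raises $Q$ at a rate of order
$\kappa^2\|\nabla u\|_{H^\ell}^2$, whereas the induction equation lowers it at a rate of order
$\kappa\e\|\nabla u\|_{H^\ell}^2$ at most. If $\kappa$ is a large multiple of $\e$, an orbit
that touches the boundary of the cone therefore crosses it transversally. Now fix $u(0)$ and
let $h(0)$ range over the ball allowed by the cone. In finite dimensions the orbits cannot all
escape, because their exit points would define a retraction of the ball onto its boundary. An
orbit that does not escape satisfies \eqref{eq:decay}. We carry this out for the Galerkin
approximations and pass to the limit.

The tools are classical. The retraction argument is due to Wa\.zewski \cite{Waz}. Its use with
cones and indefinite quadratic forms to find decaying or bounded orbits of ODEs is well
established, see \cite{McG,Zgl,LP}. For cones in semilinear PDEs see \cite{BJ}, and see
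\cite{Zelik} for the cone property of differences, which is the idea behind
Theorem \ref{thm:unique}. Topological arguments and cone conditions that are uniform over
Galerkin projections appear, for dissipative equations, in \cite{ZM,CW}. A Brouwer argument
followed by compactness is also the basis of the construction of multi-solitons in \cite{CMM}.
Our contribution is the observation that, although the induction equation has no smoothing,
the form $Q$ satisfies such a cone condition in the original variables.

\section{Notations}

We write $\langle k\rangle=(1+|k|^2)^{1/2}$ for $k\in\Z^3$, and $\langle D\rangle^s$ for the
Fourier multiplier with symbol $\langle k\rangle^s$. The norm of $H^s$ is
\[
\|f\|_s^2=\|f\|_{H^s}^2=\sum_{k\in\Z^3}\langle k\rangle^{2s}|\hat f(k)|^2 ,
\]
where $|\cdot|$ is the Euclidean norm of a vector or a matrix, and
$\langle\cdot,\cdot\rangle_s$ is the scalar product. If $f$ has zero average, then
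\begin{equation}\label{eq:poincare}
\|f\|_s\le\|\nabla f\|_s .
\end{equation}
We set $(\nabla f)_{ij}=\partial_jf_i$, $(f\otimes g)_{ij}=f_ig_j$ and
$(\dive F)_i=\sum_j\partial_jF_{ij}$, so that $\dive(f\otimes g)=(g\cdot\nabla)f$ when
$\dive g=0$. The letter $C$ denotes constants that depend at most on $\ell$ and $\theta$.

For an integer $N\ge1$, let $V_N$ be the finite dimensional space of real divergence-free
trigonometric polynomials with frequencies in $0<|k|\le N$. Let $P_N$ be the Leray projector
followed by truncation to these frequencies. In every $H^s$, it is the orthogonal projection
onto $V_N$, and $P_Nf\to\p f$ for each $f\in H^s$ with zero average.

\section{Preliminary estimates}

We need two standard inequalities. The second is a periodic form of the commutator estimate of
\cite{FMRR1}. We recall their proof.

\begin{lem}\label{lem:product}
Let $\ell>3/2$. For all $f,g\in H^\ell$, and all smooth real vector fields $u,h$ with
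$\dive u=0$,
\begin{equation}\label{eq:product}
\|fg\|_\ell\le C\|f\|_\ell\|g\|_\ell,\qquad
|\langle(u\cdot\nabla)h,h\rangle_\ell|\le C\|\nabla u\|_\ell\|h\|_\ell^2 .
\end{equation}
\end{lem}

\begin{proof}
Put $S_k(f,g)=\sum_{m+j=k}(\langle m\rangle^\ell+\langle j\rangle^\ell)|\hat f(m)||\hat g(j)|$.
Since $\sum_m|\hat f(m)|\le C\|f\|_\ell$, Young's convolution inequality gives
$\sum_kS_k(f,g)^2\le C\|f\|_\ell^2\|g\|_\ell^2$. The first bound follows because
$\langle k\rangle^\ell|\widehat{fg}(k)|\le CS_k(f,g)$.

Next, $\dive u=0$ implies
$\langle(u\cdot\nabla)h,h\rangle_\ell
=\langle[\langle D\rangle^\ell,u\cdot\nabla]h,\langle D\rangle^\ell h\rangle_0$.
The $k$-th Fourier coefficient of $[\langle D\rangle^\ell,u\cdot\nabla]h$ is
$i\sum_{m+j=k}(\langle k\rangle^\ell-\langle j\rangle^\ell)(\hat u(m)\cdot j)\hat h(j)$. By the
mean value theorem,
\[
\big|\langle m+j\rangle^\ell-\langle j\rangle^\ell\big|\,|j|
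\le\ell\,|m|\,(\langle m\rangle+\langle j\rangle)^{\ell-1}|j|
\le C|m|\,(\langle m\rangle^\ell+\langle j\rangle^\ell).
\]
So this coefficient is at most $CS_k(\nabla u,h)$ in modulus, which gives the second bound.
\end{proof}

\section{Stable manifold analysis of the Galerkin system}\label{sec:galerkin}

Let $B$ solve \eqref{eq:mhs} with $\|B\|_{\ell+1}\le\e$. For divergence-free $u$ and $h=b-B$,
the system \eqref{eq:mhd} reads
\begin{equation}\label{eq:perturbed}
\partial_tu=\Delta u+\p\dive F(u,h),\qquad \partial_th=\dive G(u,h),
\end{equation}
where
\[
F(u,h)=B\otimes h+h\otimes B+h\otimes h-u\otimes u,\qquad
G(u,h)=u\otimes(B+h)-(B+h)\otimes u .
\]
Its Galerkin approximation is
\begin{equation}\label{eq:galerkin}
\partial_tu=\Delta u+P_N\dive F(u,h),\qquad \partial_th=P_N\dive G(u,h).
\end{equation}
This is a polynomial ODE on $V_N\times V_N$, and the origin is a rest point.

\subsection{The cone condition}

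\begin{lem}\label{lem:energy}
There is $A\ge1$, depending only on $\ell$, such that a solution of \eqref{eq:galerkin}
satisfies
\begin{equation}\label{eq:energy}
\frac12\ddt\|u\|_\ell^2\le-(1-A\e)\|\nabla u\|_\ell^2,\qquad
\frac12\ddt\|h\|_\ell^2\ge-A\e\|h\|_\ell\|\nabla u\|_\ell
\end{equation}
at every time at which $\|h\|_\ell\le\|u\|_\ell\le\e$.
\end{lem}

\begin{proof}
The projection $P_N$ drops out when we test against $u$ or $h$. Thus
\begin{align*}
\frac12\ddt\|u\|_\ell^2&=-\|\nabla u\|_\ell^2-\langle F(u,h),\nabla u\rangle_\ell,\\
\frac12\ddt\|h\|_\ell^2&=\big\langle((B+h)\cdot\nabla)u-(u\cdot\nabla)B,\,h\big\rangle_\ell
-\langle(u\cdot\nabla)h,h\rangle_\ell .
\end{align*}
By \eqref{eq:product} and \eqref{eq:poincare},
$\|F(u,h)\|_\ell\le C\e\|u\|_\ell\le C\e\|\nabla u\|_\ell$. For the same reasons, the right
hand side of the second identity is bounded in absolute value by
\[
C\big(\|B\|_{\ell+1}+\|h\|_\ell\big)\|\nabla u\|_\ell\|h\|_\ell
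\le 2C\e\|\nabla u\|_\ell\|h\|_\ell . \qedhere
\]
\end{proof}

We now fix the constants:
\begin{equation}\label{eq:constants}
\e_1=\frac1A\min\Big\{\frac\theta2,\,1-\theta\Big\},\qquad 0<\e<\e_1,\qquad
\kappa=\frac{2A\e}{\theta}<1 .
\end{equation}
Let $Q(u,h)=\|h\|_\ell^2-\kappa^2\|u\|_\ell^2$, and consider the compact set
\[
\cone=\big\{(u,h)\in V_N\times V_N:\ Q(u,h)\le0,\ \|u\|_\ell\le\e\big\}.
\]
Lemma \ref{lem:energy} applies on $\cone$. There we have $1-A\e\ge\theta$ and
$\|h\|_\ell\le\kappa\|\nabla u\|_\ell$. Therefore, whenever a solution is in $\cone$,
\begin{align}
\ddt\|u\|_\ell^2&\le-2\theta\|\nabla u\|_\ell^2\le-2\theta\|u\|_\ell^2,\label{eq:cone1}\\
\ddt Q(u,h)&\ge(-2A\e\kappa+2\theta\kappa^2)\|\nabla u\|_\ell^2
=\theta\kappa^2\|\nabla u\|_\ell^2 .\label{eq:cone2}
\end{align}

\subsection{A trapped orbit}
We use Brouwer's theorem in the following form: a closed ball in a finite dimensional
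Euclidean space admits no continuous map into its boundary that fixes every boundary point.

\begin{prop}\label{prop:trapped}
For every $y\in V_N$ with $\|y\|_\ell<\e$, the system \eqref{eq:galerkin} has a solution on
$[0,\infty)$ such that $u(0)=y$ and
\begin{equation}\label{eq:trapped}
\|u(t)\|_\ell\le e^{-\theta t}\|y\|_\ell,\qquad
\|h(t)\|_\ell\le\kappa e^{-\theta t}\|y\|_\ell\qquad(t\ge0).
\end{equation}
\end{prop}

\begin{proof}
If $y=0$, take the zero solution. Otherwise, for $z$ in the ball
\[
D=\{z\in V_N:\ \|z\|_\ell\le\kappa\|y\|_\ell\},
\]
let $(u_z,h_z)$ be the maximal forward solution starting at $(y,z)\in\cone$, and put
$Q_z(t)=Q(u_z(t),h_z(t))$. A solution that never leaves the compact set $\cone$ is global, and
it satisfies \eqref{eq:trapped} by \eqref{eq:cone1}. So suppose, for a contradiction, that all
these solutions leave $\cone$, and let
\[
\tau(z)=\inf\{t\ge0:\ (u_z(t),h_z(t))\notin\cone\}.
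\]
On $[0,\tau(z)]$ the solution is in $\cone$, and $\|u_z\|_\ell\le\|y\|_\ell<\e$ by
\eqref{eq:cone1}. Hence $Q_z(\tau(z))=0$. Also $u_z\ne0$ on this interval, because the only
point of $\cone$ with $u=0$ is the origin, and a rest point is not reached in finite time. By
\eqref{eq:cone2}, $Q_z'>0$ on $[0,\tau(z)]$.

The function $\tau$ is continuous. Indeed, given $z\in D$, we can pick $T>\tau(z)$ such that
\[
\|u_z\|_\ell<\e\ \text{ and }\ Q_z'>0\ \text{ on }[0,T],\qquad Q_z(T)>0 .
\]
By continuous dependence on the data, these strict inequalities hold for all $\zeta\in D$ near
$z$. For such $\zeta$, the time $\tau(\zeta)$ is the only zero of $Q_\zeta$ in $[0,T]$. As
$\zeta\to z$, every limit point of $\tau(\zeta)$ is a zero of $Q_z$ in $[0,T]$, so it equals
$\tau(z)$.

Consequently
\[
r(z)=\frac{\|y\|_\ell}{\|u_z(\tau(z))\|_\ell}\,h_z(\tau(z))
\]
is continuous on $D$. It takes values in $\partial D$, since $Q_z(\tau(z))=0$. If
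$z\in\partial D$, then $Q_z(0)=0$, so $\tau(z)=0$ and $r(z)=z$. This contradicts Brouwer's
theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $\e_1$ and $\kappa$ be as in \eqref{eq:constants}, and let $y$ be as in the statement.

\medskip
\noindent\underline{\em Step 1.} Convergence of the approximations.

\smallskip
Apply Proposition \ref{prop:trapped} to $P_Ny$, and call the solution $(u_N,h_N)$. Since
$\|P_Ny\|_\ell\le\|y\|_\ell$, the bounds \eqref{eq:trapped} hold for $(u_N,h_N)$ uniformly in
$N$. By \eqref{eq:galerkin} and \eqref{eq:product}, the time derivatives are uniformly bounded
in $H^{\ell-2}$. Fix $s\in(7/2,\ell)$. By interpolation the sequence is equicontinuous in
$H^s$, and $H^\ell$ embeds compactly in $H^s$. The Arzel\`a--Ascoli theorem gives a
subsequence that converges in $C([0,T];H^s)$, for every $T$, to a pair $(u,h)$ of zero-average
divergence-free fields with $u(0)=y$. By Fatou's lemma on the Fourier side, $(u,h)$ satisfies
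\eqref{eq:trapped}.

As $H^s$ is an algebra, $F(u_N,h_N)$ and $G(u_N,h_N)$ converge to $F(u,h)$ and $G(u,h)$ in
$C([0,T];H^s)$. We may thus pass to the limit in $H^{s-2}$ in the time-integrated form of
\eqref{eq:galerkin}. The tensor $G$ is antisymmetric, so $\p\dive G=\dive G$, and the limit
system is \eqref{eq:perturbed}. In particular
\[
u,h\in C([0,\infty);H^s)\cap C^1([0,\infty);H^{s-2}).
\]
Since $H^s\subset C^2$ and $H^{s-2}\subset C^0$, the pair $(u,b)=(u,B+h)$ is a global
classical solution of \eqref{eq:mhd}.

Set $\phi(y)=h(0)$. Then \eqref{eq:trapped} gives $\|\phi(y)\|_\ell\le\kappa\|y\|_\ell\le\e$,
as well as $\phi(0)=0$ and \eqref{eq:decay} with $C=2A/\theta$. The map $\Lambda$ is injective
because its first component is the identity. This proves (i) and (iii).

\medskip
\noindent\underline{\em Step 2.} The limit flow.

\smallskip
Fix $t_1\ge0$. For $t\ge t_1$ write $\Psi_t=\Psi_{t_1,t}$ and $J_t=\nabla\Psi_t$. Then
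\begin{equation}\label{eq:jacobian}
\partial_tJ_t=(\nabla u)(t,\Psi_t)\,J_t,\qquad J_{t_1}=I,
\end{equation}
and $\det J_t=1$ because $\dive u=0$. By \eqref{eq:decay},
$\|u(t)\|_{C^1}\le Ce^{-\theta t}$. Gr\"onwall's lemma gives $|J_t|\le C$, and then
$|J_t^{-1}|\le C$ by Cramer's rule. It follows from \eqref{eq:flow} and \eqref{eq:jacobian}
that $|\partial_t\Psi_t|+|\partial_tJ_t|\le Ce^{-\theta t}$. Hence $\Psi_t$ converges in $C^1$
to a map $\Psi_\infty=\Psi_{t_1,\infty}$ with $\det\nabla\Psi_\infty=1$.

The inverse maps $\Psi_t^{-1}$ are uniformly Lipschitz, so
$\dist(x,x')\le C\dist(\Psi_\infty(x),\Psi_\infty(x'))$, and $\Psi_\infty$ is injective. Its
image is open, by the inverse function theorem, and compact, so it is all of $\T^3$. Thus
$\Psi_\infty$ is a volume preserving $C^1$ diffeomorphism.

Finally, by the induction equation and \eqref{eq:jacobian}, the vectors $b(t,\Psi_t(x))$ and
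$J_t(x)b(t_1,x)$ both solve the linear ODE $\dot w=(\nabla u)(t,\Psi_t(x))w$. They agree at
$t=t_1$, so
\[
b(t,\Psi_t(x))=J_t(x)\,b(t_1,x)\qquad(t\ge t_1).
\]
Since $b(t)\to B$ uniformly, letting $t\to\infty$ yields \eqref{eq:push}. This proves (ii).
\qed

\begin{rem}
One may prefer to define the norm of a vector field as the sum of the norms of its components.
Then the constant $1$ in \eqref{eq:decay} becomes $1+C\e$, as in \cite{CL}. Indeed,
$|k|e^{-t|k|^2}\le Ct^{-1/2}e^{-(1+\theta)t/2}$ for $|k|\ge1$, and
$\|F(u,h)(t)\|_\ell\le C\e e^{-\theta t}\|y\|_\ell$. So Duhamel's formula gives
$\|u(t)-e^{t\Delta}y\|_\ell\le C\e e^{-\theta t}\|y\|_\ell$, while $e^{t\Delta}$ contracts each
component of $y$ by the factor $e^{-t}$.
\end{rem}

\section{Proof of Theorem \ref{thm:unique}}

The differences $w=u-u'$ and $g=b-b'$ solve
\begin{align*}
\partial_tw&=\Delta w+\p\dive\,(b\otimes g+g\otimes b'-u\otimes w-w\otimes u'),\\
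\partial_tg&=(b\cdot\nabla)w-(w\cdot\nabla)b+(g\cdot\nabla)u'-(u'\cdot\nabla)g .
\end{align*}
The average of $w$ is conserved and tends to zero, so it vanishes and \eqref{eq:poincare}
applies to $w$. The fields $u,u',b,b'$ are bounded by $C\e$ in $C^1$, and $(u'\cdot\nabla)g$ is
orthogonal to $g$ in $L^2$. Hence, with $\delta=A'\e$ for some $A'=A'(\ell)$,
\begin{align}
\frac12\ddt\|w\|_0^2&\le-(1-\delta)\|\nabla w\|_0^2+\delta\|g\|_0\|\nabla w\|_0,
\label{eq:diff}\\
\frac12\ddt\|g\|_0^2&\ge-\delta\|g\|_0\|\nabla w\|_0-\delta\|g\|_0^2 .\notag
\end{align}
Choose $\e_2$ so that $4\delta\le\min\{\theta,1-\theta\}$. Put $\lambda=4\delta/\theta\le1$ and
$R=\|g\|_0^2-\lambda^2\|w\|_0^2$. Then
\begin{align*}
\frac12(R'+\theta R)
&\ge\Big(1-\delta-\frac\theta2\Big)\lambda^2\|\nabla w\|_0^2-2\delta\|g\|_0\|\nabla w\|_0
+\Big(\frac\theta2-\delta\Big)\|g\|_0^2\\
&\ge\frac\theta4\big(\lambda\|\nabla w\|_0-\|g\|_0\big)^2\ge0 .
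\end{align*}
So $e^{\theta t}R(t)$ is non-decreasing, and it tends to zero by \eqref{eq:class}. Therefore
$R\le0$, that is, $\|g\|_0\le\lambda\|w\|_0$ at all times. This is the second estimate.
Inserting it in \eqref{eq:diff}, we get
$\frac12\ddt\|w\|_0^2\le-(1-2\delta)\|\nabla w\|_0^2\le-\theta\|w\|_0^2$, which gives the
first.
\qed

\end{document}
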